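\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}

\title{Carbery's inequality in the Schatten--von Neumann classes by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carbery asked whether operators $T_j\in S_p$, $p\ge2$, with almost
orthogonality coefficients $\alpha_{ij}$ must satisfy
\[
\Bigl\|\sum_j T_j\Bigr\|_{S_p}\le
\|(\alpha_{ij}^{p'})\|_{\ell_2\to\ell_2}^{1/p'}
\Bigl(\sum_j\|T_j\|_{S_p}^p\Bigr)^{1/p}.
\]
Chen, Ivanisvili, Madrid and Wang recently proved this by complex
interpolation. We give a short real-variable proof of their theorem. It
consists of cutting off the singular values of each block of a Gram matrix at
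the height $\alpha_{ij}^{p'}t$, computing a Hilbert--Schmidt norm, and
integrating in $t$. It needs no interpolation theorem, finite-rank
approximation or dilation.
\end{abstract}

\section{Introduction}

Fix a separable complex Hilbert space $\mathcal H$. The singular values
$s_k(T)$ of a compact operator $T$ are the eigenvalues of $|T|=(T^*T)^{1/2}$,
and the Schatten--von Neumann class $S_p$ consists of those $T$ for which
$\|T\|_{S_p}=(\sum_k s_k(T)^p)^{1/p}$ is finite. We write $\|T\|_\infty$ for
the operator norm, $S_\infty$ for the space of all bounded operators, and
$p'=p/(p-1)$.

Let $p\ge2$. To measure how far $T_1,\dots,T_N\in S_p$ are from being mutually
orthogonal, Carbery \cite{Carbery2009} used numbers
$\alpha_{ij}=\alpha_{ji}\in[0,1]$ such that
\begin{equation}\label{hyp}
\max\bigl\{\|T_iT_j^*\|_{S_{p/2}},\ \|T_i^*T_j\|_{S_{p/2}}\bigr\}
\le\alpha_{ij}^2\,\|T_i\|_{S_p}\|T_j\|_{S_p}
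\qquad\text{for all } i,j.
\end{equation}
When $p$ is an even integer he bounded $\|\sum_jT_j\|_{S_p}$ by
$(\sum_j\|T_j\|_{S_p}^p)^{1/p}$ times the constant
$(\max_i\sum_j\alpha_{ij})^{1/p'}$. In \cite[Section~3.3]{Carbery2009} he
asked whether the smaller constant
$\|(\alpha_{ij}^{p'})\|_{\ell_2\to\ell_2}^{1/p'}$ works for every $p\ge2$.

Progress came first for functions in $L^p$. Sharpened triangle inequalities
for two functions were obtained by Carlen--Frank--Ivanisvili--Lieb
\cite{CFIL2021} and Ivanisvili--Mooney \cite{IM2020}, and for several
functions by Carlen--Frank--Lieb \cite{CFL2020}. For integer $p$, Chen,
de Dios Pont, Ivanisvili, Madrid and Wang \cite{CDPIMW2026} reached the constant
$(\max_i\sum_j\alpha_{ij}^{p'})^{1/p'}$. The question for operators was then
settled by Chen, Ivanisvili, Madrid and Wang \cite[Theorem~1.1]{CIMW2026}.
The purpose of this note is to give a simpler proof of their result.

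\begin{theorem}[\cite{CIMW2026}]\label{main}
Suppose that $2\le p<\infty$ and that $T_1,\dots,T_N\in S_p(\mathcal H)$ and
$(\alpha_{ij})$ satisfy \eqref{hyp}. Then
\begin{equation}\label{goal}
\Bigl\|\sum_{j=1}^N T_j\Bigr\|_{S_p}\le
\|(\alpha_{ij}^{p'})\|_{\ell_2\to\ell_2}^{1/p'}
\Bigl(\sum_{j=1}^N\|T_j\|_{S_p}^p\Bigr)^{1/p}.
\end{equation}
\end{theorem}

\begin{remark}
An example in \cite[Section~2.1]{CDPIMW2026}, which can be realized by
diagonal matrices, shows that \eqref{goal} becomes false if
$\alpha_{ij}^{p'}$ is replaced by $\alpha_{ij}^c$ with $c>p'$.
\end{remark}

\begin{remark}
As in \cite{CIMW2026}, the inequality also holds for infinite sums and for
$p=\infty$. Both extensions are proved in Subsection~\ref{sec:remarks}.
\end{remark}

The proof has a positive case and a general case. For positive operators we
start as in \cite{CIMW2026}, with the block matrix $X=(T_i^{1/2}T_j^{1/2})$ and
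the bound for its blocks that comes from Weyl's inequality. From there,
\cite{CIMW2026} embeds $X$ in an analytic family, invokes the identity
$[S_2,S_\infty]_\theta=S_p$, and removes a finite-rank assumption by perturbing
the coefficients. We replace these steps by one elementary inequality for
truncated singular values, \eqref{key} below, and its integral. For general
operators, \cite{CIMW2026} passes to $2\times2$ dilations, proves a
majorization lemma for off-diagonal blocks, and checks \eqref{hyp} for the
dilated family. Here one application of H\"older's inequality suffices.

The tools have a history. Writing a power as a superposition of the functions
$(s-t)_+^r$, in order to pass from $L^r$ and $L^\infty$ to an intermediate space
with no loss in the constant, is an idea found in Lorentz--Shimogaki
\cite[Theorem~7]{LS1971}. See also \cite{Maligranda2023} for a simple proof of
the real Riesz--Thorin theorem with an $L^\infty$ endpoint. The same integral
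identity is familiar from the Aizenman--Lieb argument for eigenvalue moments
\cite{AL1978}. What we add is to truncate block by block, at heights dictated
by the coefficients. In operator norm, the use of $X$ goes back at least to
Popovici--Sebesty\'en \cite{PS2006}. Our passage to $|T_j|$ and $|T_j^*|$ is
the $S_p$ version of a step in the proof of the Cotlar--Stein lemma by
Hartz--Scherer \cite{HS2026}, and rests on a known Cauchy--Schwarz type
inequality (compare \cite{Kittaneh1999}).

Subsection~\ref{sec:positive} treats positive operators and
Subsection~\ref{sec:general} treats arbitrary ones.

\section{Proof of Theorem~\ref{main}}

Put
\[
a_j=\|T_j\|_{S_p},\qquad \beta_{ij}=\alpha_{ij}^{p'},\qquad
K=\|(\beta_{ij})\|_{\ell_2\to\ell_2}.
\]
We may assume $K>0$, since otherwise \eqref{hyp} with $i=j$ forces every $T_j$
to vanish.

We use three textbook facts \cite[Chapters~1 and~2]{Simon2005}. The first is
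H\"older's inequality $\|CD\|_{S_p}\le\|C\|_{S_{2p}}\|D\|_{S_{2p}}$. The second
is that $CD$ and $DC$ have the same non-zero eigenvalues, counted with
algebraic multiplicity. The third is Weyl's inequality
$\sum_k|\lambda_k(Z)|^q\le\|Z\|_{S_q}^q$ for the eigenvalues of $Z\in S_q$,
$1\le q<\infty$.

\subsection{Positive case (truncation)}\label{sec:positive}

Suppose that all $T_j\ge0$. Consider the row operator
$R=(T_1^{1/2}\ \cdots\ T_N^{1/2})$ from $\mathcal H^N$ to $\mathcal H$ and its
Gram matrix $X=R^*R$, whose blocks are $X_{ij}=T_i^{1/2}T_j^{1/2}$. Since
$RR^*=\sum_jT_j$,
\begin{equation}\label{gram}
\Bigl\|\sum_jT_j\Bigr\|_{S_p}=\|X\|_{S_p}.
\end{equation}
The positive operator $X_{ij}^*X_{ij}=T_j^{1/2}(T_iT_j^{1/2})$ has the same
non-zero eigenvalues as $T_iT_j$. Weyl's inequality and \eqref{hyp} therefore
give
\begin{equation}\label{blocks}
\|X_{ij}\|_{S_p}^2=\|X_{ij}^*X_{ij}\|_{S_{p/2}}
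\le\|T_iT_j\|_{S_{p/2}}\le\alpha_{ij}^2a_ia_j .
\end{equation}
In particular, $X_{ij}=0$ whenever $\beta_{ij}=0$. We omit such pairs $(i,j)$
from the sums below.

\begin{lemma}\label{lem}
We have
\[
\|X\|_{S_p}^p\le K^{p-2}\sum_{i,j}\beta_{ij}^{2-p}\,\|X_{ij}\|_{S_p}^p .
\]
\end{lemma}

\begin{proof}
For $p=2$ the two sides are equal, so let $p>2$. Fix $t>0$. Using the polar
decompositions $X_{ij}=V_{ij}|X_{ij}|$, define a block matrix $B$ by
\[
B_{ij}=V_{ij}\min\bigl(|X_{ij}|,\ \beta_{ij}t\bigr),
\]
where the minimum is taken by functional calculus. Then
$\|B_{ij}\|_\infty\le\beta_{ij}t$, and $X_{ij}-B_{ij}$ has singular values
$(s_k(X_{ij})-\beta_{ij}t)_+$. For $h=(h_j)\in\mathcal H^N$ the first property
gives
\begin{equation}\label{opnorm}
\|Bh\|^2\le\sum_i\Bigl(\sum_j\beta_{ij}t\,\|h_j\|\Bigr)^2\le(Kt)^2\|h\|^2 .
\end{equation}
Take orthonormal vectors $e_k$ with $|X|e_k=s_k(X)e_k$. By \eqref{opnorm},
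$\|(X-B)e_k\|\ge s_k(X)-Kt$. Consequently
\begin{equation}\label{key}
\sum_k\bigl(s_k(X)-Kt\bigr)_+^2\le\|X-B\|_{S_2}^2
=\sum_{i,j}\sum_k\bigl(s_k(X_{ij})-\beta_{ij}t\bigr)_+^2 .
\end{equation}
For $s\ge0$ and $b>0$, a change of variable shows that
\[
\int_0^\infty(s-bt)_+^2\,t^{p-3}\,dt=c_p\,b^{2-p}s^p,
\qquad c_p=\int_0^1(1-u)^2u^{p-3}\,du\in(0,\infty).
\]
Integrate the two outer expressions in \eqref{key} against $t^{p-3}\,dt$, term
by term, as all terms are non-negative. The result is
\[
c_pK^{2-p}\|X\|_{S_p}^p\le c_p\sum_{i,j}\beta_{ij}^{2-p}\|X_{ij}\|_{S_p}^p .
\qedhere
\]
\end{proof}

Since $p=p'(p-1)$, we have $\alpha_{ij}^p=\beta_{ij}^{p-1}$, so \eqref{blocks}
says that $\|X_{ij}\|_{S_p}^p\le\beta_{ij}^{p-1}(a_ia_j)^{p/2}$. By
\eqref{gram} and Lemma~\ref{lem},
\[
\Bigl\|\sum_jT_j\Bigr\|_{S_p}^p
\le K^{p-2}\sum_{i,j}\beta_{ij}\,a_i^{p/2}a_j^{p/2}
\le K^{p-1}\sum_ja_j^p .
\]
Taking $p$-th roots gives \eqref{goal} for positive operators.

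\subsection{General case (arbitrary operators)}\label{sec:general}

The polar decomposition $T_j=U_j|T_j|$ can be written as
$T_j=|T_j^*|^{1/2}U_j|T_j|^{1/2}$. Hence
$\sum_jT_j=R_1\diag(U_1,\dots,U_N)R_2^*$, where $R_1$ and $R_2$ are the rows
with entries $|T_j^*|^{1/2}$ and $|T_j|^{1/2}$ respectively. The diagonal
factor is a contraction, so H\"older's inequality yields
\begin{equation}\label{cs}
\Bigl\|\sum_jT_j\Bigr\|_{S_p}\le\|R_1\|_{S_{2p}}\|R_2\|_{S_{2p}}
=\Bigl\|\sum_j|T_j^*|\Bigr\|_{S_p}^{1/2}\,
\Bigl\|\sum_j|T_j|\Bigr\|_{S_p}^{1/2}.
\end{equation}
Both $|T_j^*|$ and $|T_j|$ have $S_p$-norm $a_j$, and
\[
|T_i^*|\,|T_j^*|=U_i(T_i^*T_j)U_j^*,\qquad
|T_i|\,|T_j|=U_i^*(T_iT_j^*)U_j .
\]
Thus each of the positive families $(|T_j^*|)$ and $(|T_j|)$ inherits
\eqref{hyp}. Applying the positive case to the two factors on the right of
\eqref{cs} proves Theorem~\ref{main}.\qed

\subsection{Concluding remarks}\label{sec:remarks}

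\subsubsection{Countable family}

Let $2\le p<\infty$, and let $(T_j)_{j\ge1}$ satisfy \eqref{hyp} with
$\sum_ja_j^p<\infty$ and
$K=\|(\alpha_{ij}^{p'})_{i,j\ge1}\|_{\ell_2\to\ell_2}<\infty$. Every principal
submatrix of $(\alpha_{ij}^{p'})$ has norm at most $K$, so Theorem~\ref{main}
gives
\[
\Bigl\|\sum_{j=m}^nT_j\Bigr\|_{S_p}\le
K^{1/p'}\Bigl(\sum_{j=m}^na_j^p\Bigr)^{1/p}\qquad(m\le n).
\]
The series $\sum_jT_j$ therefore converges in $S_p$. Taking $m=1$ and
$n\to\infty$ gives \eqref{goal} for its sum.

\subsubsection{Endpoint case \texorpdfstring{$p=\infty$}{p=infinity}}

Here $p'=1$ and $\beta_{ij}=\alpha_{ij}$, and \eqref{goal} is read as
\[
\Bigl\|\sum_{j=1}^NT_j\Bigr\|_\infty\le K\max_ja_j .
\]
No truncation is needed, and the argument reduces to that of
\cite{PS2006,HS2026}. For positive $T_j$, \eqref{gram} is unchanged. So is
\eqref{blocks}, because the norm of $X_{ij}^*X_{ij}$ equals its spectral
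radius, which is also the spectral radius of $T_iT_j$. Hence
$\|X_{ij}\|_\infty\le\beta_{ij}t$ with $t=\max_ja_j$, and the computation
\eqref{opnorm}, applied to $X$ itself, gives $\|X\|_\infty\le Kt$.
Subsection~\ref{sec:general} then applies with operator norms throughout.

\section*{Use of artificial intelligence tools}

This note was written by Claude, an AI system. The theorem is due to the
authors of \cite{CIMW2026}, and the sources of the borrowed ideas are given in
the introduction.

\end{document}
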